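\documentclass[reqno]{article}
\usepackage{amsmath,amssymb,geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\par\vspace{0.8cm}\noindent{\large\bf #1}\par\nobreak\medskip}
\newcommand{\st}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\done}{\hfill$\blacksquare$\par}

\begin{document}

\centerline{\LARGE\bf On the structure of multiple translative tilings}
\medskip
\centerline{\LARGE\bf in higher dimensions}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}\noindent{\large\bf Abstract.}
In every dimension, if no facet of a convex polytope meets two opposite facets, then each of its multiple translative tilings comes from a finite union of translated lattices. We also characterize the polytopes that have tilings of any other kind.

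\head{1. Introduction}

Let $P$ be a $d$-dimensional convex polytope in $\E^d$ and let $X$ be a discrete multiset. If almost every point lies in exactly $k\ge1$ of the translates $P+x$, $x\in X$, then $P+X$ is a $k$-fold translative tiling, or simply a \emph{multiple tiling}. Unions of multisets are taken with multiplicity, and a lattice is a discrete subgroup of rank $d$. The tiling is \emph{quasi-periodic} if $X$ is a finite union of translated lattices, and \emph{periodic} if these can be taken to be translates of one lattice. We say that $P$ is \emph{rational} if its vertices lie in $\mathbb{Q}^d$, and \emph{two-flat} if each of its edges is parallel to one of two fixed hyperplanes.

\smallskip
In 2000, Kolountzakis \cite{Ko} proved that all multiple tilings by a convex polygon other than a parallelogram are quasi-periodic. In 2013, Gravin, Kolountzakis, Robins and Shiryaev \cite{GKRS} proved the same in $\E^3$ for all convex polytopes other than two-flat zonotopes. They also constructed a tiling that is not quasi-periodic for each rational two-flat zonotope. In 2018, Yang \cite{Y} and Liu \cite{Liu} independently deduced from the first result that a convex polygon with a multiple tiling has one by a lattice, and Liu strengthened Kolountzakis's conclusion to periodicity.

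\smallskip
These structure theorems leave an open problem: \emph{for $d\ge4$, which convex polytopes have only quasi-periodic multiple tilings?} Chan \cite{C} studied tilings in arbitrary dimension under the assumption that $X$ lies in a quasi-periodic set, and Lev and Liu \cite{LL} characterized the lattice tilings. One obstacle, pointed out in \cite{Liu}, is that from dimension four on a multiple tile need not be a zonotope. The $24$-cell is an example.

\medskip\noindent Our main result extends the two structure theorems to all dimensions.

\st{Theorem 1.} Suppose that no facet of $P$ meets two opposite facets. Then every multiple tiling $P+X$ is quasi-periodic, and the lattices can be taken from a finite list depending only on $P$.

\medskip
For a zonotope the hypothesis can fail only if $P$ is two-flat (see Section 5), so the theorems of \cite{Ko} and \cite{GKRS} for convex tiles are special cases. For a simple, centrally symmetric polytope it can fail only if some belt has four facets. Hence Theorem 1 applies to all primitive parallelohedra.

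\smallskip
The remaining polytopes are governed by an arithmetic condition. Let $V$ be the vertex set of $P$. For $v\in V$ let $C_v$ be the cone generated by $P-v$, and let $K_v$ be the rational function which equals $\int_{C_v}e^{-\ip zx}dx$ where this integral converges.

\st{Definition 1.} A function $u:\E^d\to\Z$ is \emph{balanced} if
\begin{equation}\label{bal}
\sum_{v\in V}u(y-v)K_v\equiv0\qquad\text{for every }y\in\E^d .
\end{equation}
Let $\Lambda$ be a discrete subgroup of rank less than $d$. A \emph{layer} of $P$ on $\Lambda$ is a non-zero balanced function which vanishes outside $\Lambda$ and is invariant under a subgroup of finite index in $\Lambda$.

\st{Theorem 2.} A convex polytope $P$ has a multiple tiling that is not quasi-periodic if and only if it has a layer on a group $\Lambda$ such that $\Lambda\subset X$ for some multiple tiling $P+X$. If it has no such layer, then the conclusion of Theorem 1 holds.

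\st{Theorem 3.} Let $P$ be rational and centrally symmetric, with centrally symmetric facets. Exactly one of the following holds, and a finite computation decides which.

\noindent{\bf (A)} $P$ has no layer, and all its multiple tilings are periodic with respect to one and the same lattice.

\noindent{\bf (B)} $P$ has a layer, and it has a multiple tiling that is not quasi-periodic.

\medskip
The next theorem shows that Theorem 1 is sharp for rational zonotopes. It also shows that the three-dimensional criterion, read literally, is false in $\E^4$.

\st{Theorem 4.} {\bf (i)} A rational zonotope is of type (B) if and only if it is two-flat.

\noindent{\bf (ii)} The $24$-cell is of type (A), although each of its facets meets two opposite facets.

\noindent{\bf (iii)} There is a rational polytope of type (B) in $\E^4$ which is not two-flat.

\medskip
For irrational polytopes we do not claim that the criterion in Theorem 2 is a finite one, or that the tilings in Theorem 1 are periodic.

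\smallskip
Two steps of our proof have analogues in Yang's paper. There, following Bolle \cite{Bo}, a vertex of one translate must be cancelled by a neighbour in one of two positions \cite[Lemma 3]{Y}. The pigeonhole principle then turns these local alternatives into rational relations among the vertices \cite[Lemma 5]{Y}. Yang assumes quasi-periodicity and derives the relations. We derive the relations first, with no lattice given, and obtain quasi-periodicity from them. Our Lemmas 8 and 10 correspond to the two steps.

\smallskip
Several tools are borrowed from discrete tilings. The dilation and Vandermonde arguments in Lemma 10 follow Kari and Szabados \cite{KS}, and dilation goes back to Tijdeman \cite{T}. Averaging along periods and the use of vanishing sums of roots of unity appear in work of Greenfeld and Tao \cite{GT1,GT2}. A periodicity criterion for configurations on $\Z^d$, similar in spirit to Lemma 14, is due to Kari \cite{Ka}.

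\head{2. Preparation}

We rely on the following results.

\st{Theorem 5 (Gravin, Robins and Shiryaev \cite{GRS}).} If $P$ has a multiple tiling, then $P$ and all its facets are centrally symmetric.

\st{Theorem 6 (Brion \cite{Br}; see also \cite{Ba}).} For a pointed $d$-dimensional polyhedral cone $C$ with dual cone $C^*$, the integral $\int_Ce^{-\ip zx}dx$ converges for $\operatorname{Re}z\in\operatorname{int}C^*$ to a rational function $K_C(z)$. Moreover:

\noindent{\bf 1.} If $C$ is generated by a basis $b_1,\dots,b_d$, then $K_C=|\det(b_1,\dots,b_d)|/\prod_i\ip z{b_i}$.

\noindent{\bf 2.} If $C^*$ is triangulated by simplicial cones $S_j^*$, then $K_C=\sum_jK_{S_j}$.

\noindent{\bf 3.} $\int_Pe^{-\ip zx}dx=\sum_{v\in V}e^{-\ip zv}K_v(z)$ away from the poles of the $K_v$.

\st{Theorem 7 (Mann \cite{M}).} Let $a_1\zeta_1+\dots+a_n\zeta_n=0$, where the $a_i$ are non-zero integers, the $\zeta_i$ are roots of unity, and no proper non-empty subsum vanishes. Then $(\zeta_i/\zeta_j)^{n!}=1$ for all $i,j$.

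\medskip
We also use two standard facts about a proper ideal $I$ of a Noetherian ring $R$ \cite[\S6]{Ma}. It contains a product of prime ideals minimal over $I$, repetitions allowed. Each of these primes is the annihilator of an element of $R/I$.

\bigskip\noindent{\bf Cancellation at the vertices}

\medskip
Let $\mathcal B$ be the space of functions $u:\E^d\to\mathbb R$ with
$$\sup_x\sum_{|y-x|\le1}|u(y)|<\infty .$$
We identify $u$ with the measure $\sum_yu(y)\delta_y$. An integer-valued member of $\mathcal B$ is bounded and has locally finite support. A member of $\mathcal B$ that is invariant under a non-discrete group is zero. Every layer belongs to $\mathcal B$. By comparing volumes, so does the multiplicity function $\mu_X$ of a multiple tiling $P+X$. We write $\Delta_x=\delta_0-\delta_x$.

Let $E$ contain one vector for each edge direction of $P$, and put $D=\prod_{e\in E}\partial_e$.

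\st{Lemma 8.} There are integer-valued functions $f_1,\dots,f_s$, supported in $V$, such that the following are equivalent for every integer-valued $u\in\mathcal B$:
$$\text{(a) } D(\one_P*u)=0;\qquad\text{(b) $u$ is balanced;}\qquad\text{(c) } f_i*u=0\text{ for all }i.$$
In particular, $u$ is balanced whenever $\one_P*u$ is constant almost everywhere.

\st{Proof.} Triangulating $C_v$ without new rays shows that $p_v(z)=K_v(z)\prod_{e\in E}\ip ze$ is a polynomial. By Theorem 6, the compactly supported distributions $D\one_P$ and $\sum_vp_v(\partial)\delta_v$ have the same Laplace transform, so they are equal. Thus
$$D(\one_P*u)=\sum_y\Big(\sum_{v\in V}u(y-v)\,p_v\Big)(\partial)\,\delta_y .$$
The sum is locally finite, so it vanishes if and only if each term does. Hence (a) and (b) are equivalent.

Now let $f_1,\dots,f_s\in\Z^V$ span the orthogonal complement in $\mathbb Q^V$ of $\{c\in\mathbb Q^V:\sum c_vK_v\equiv0\}$. Then (\ref{bal}) says that $(u(y-v))_{v\in V}$ is orthogonal to every $f_i$, which is (c). \done

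\st{Lemma 9.} Let $T\ne0$ be a distribution supported within a bounded distance of a proper linear subspace $U$. If $x\notin U$, then $\Delta_x*T\neq0$ and $\partial_xT\ne0$. Consequently, for any lattices $L_1,\dots,L_r$ there are $\ell_j\in L_j$ with $\Delta_{\ell_1}*\dots*\Delta_{\ell_r}*T\ne0$.

\st{Proof.} If either expression vanished, the support of $T$ would be invariant under translation by $x$, which is impossible. For the last assertion choose $\ell_j\notin U$ and iterate. \done

\head{3. Proof of Theorems 2 and 3}

Let $\Gamma$ be the group generated by $V$. Let $R=\Z[\Gamma]$ be the ring of finitely supported integer functions on $\Gamma$ under convolution. This ring is Noetherian, and it acts on the balanced members of $\mathcal B$. Put $N=|V|!$. Let $\mathcal F$ be the finite family of all \emph{discrete} groups generated by subsets of $V-V$.

\st{Lemma 10.} Let $u\in\mathcal B$ be non-zero and balanced, and suppose that its annihilator $\mathfrak p\subset R$ is prime. Then there is $\Lambda\in\mathcal F$ such that $u$ is invariant under $N\Lambda$ and the restriction of $u$ to each coset of $\Lambda$, extended by zero, is balanced.

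\st{Proof.} The fraction field of $R/\mathfrak p$ has characteristic zero. Let $\chi(\gamma)$ be the image of $\delta_\gamma$ in this field. Take one of the functions $f=f_i$ of Lemma 8, and write
$$f^{(q)}=\sum_vf(v)\delta_{qv},\qquad M=\|f\|_1\|u\|_\infty .$$
Suppose that $f^{(q)}*u=0$ and that $p>M$ is a prime. Modulo $p$, the function $f^{(pq)}$ is the $p$-th convolution power of $f^{(q)}$. So all values of $f^{(pq)}*u$ are divisible by $p$. They are at most $M$ in absolute value, and hence are zero. Starting from $q=1$, we find that $f^{(q)}\in\mathfrak p$ whenever all prime factors of $q$ exceed $M$. With $Q=M!$ this gives
$$\sum_vf(v)\chi(v)\big(\chi(v)^Q\big)^j=0\qquad(j=0,1,2,\dots).$$
By the Vandermonde determinant, the sum of $f(v)\chi(v)$ over each level set of $\chi^Q$ in $\supp f$ is zero.

Split these level sets into minimal non-empty sets on which the sum is zero, and call them \emph{blocks}. Within a block the ratios $\chi(v)/\chi(v')$ are roots of unity. They generate a cyclotomic field, so Theorem 7 applies and gives $\chi(N(v-v'))=1$. This means that $u$ is invariant under $N(v-v')$.

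Let $\Lambda$ be generated by all differences $v-v'$ within blocks, for all of $f_1,\dots,f_s$. Then $u$ is invariant under $N\Lambda$. Since $u\in\mathcal B$ is non-zero, $\Lambda$ is discrete, so $\Lambda\in\mathcal F$.

The restriction $g$ of $f_i$ to one of its blocks belongs to $\mathfrak p$ and is supported in a single coset of $\Lambda$. Therefore $g*(u\one_{y+\Lambda})$ is the restriction of $g*u=0$ to a coset of $\Lambda$, and it vanishes. Summing over the blocks, we get $f_i*(u\one_{y+\Lambda})=0$ for all $i$ and $y$. \done

\st{Lemma 11.} Let $\mu\in\mathcal B$ be non-zero and balanced. Then at least one of the following holds.

\noindent{\bf (a)} There is an $N\Lambda$-invariant layer on some $\Lambda\in\mathcal F$, and finitely many translates of $\supp\mu$ cover $\Lambda$.

\noindent{\bf (b)} There are lattices $\Lambda_1,\dots,\Lambda_r\in\mathcal F$, not necessarily distinct, such that $\Delta_{\ell_1}*\dots*\Delta_{\ell_r}*\mu=0$ for all $\ell_j\in N\Lambda_j$.

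\st{Proof.} The annihilator $I$ of $\mu$ contains a product $\mathfrak p_1\cdots\mathfrak p_r$ of primes minimal over $I$. Since $R/I\cong R*\mu$, each $\mathfrak p_j$ is the annihilator of a non-zero balanced function $u_j=h_j*\mu$ with $h_j\in R$. Let $\Lambda_j$ be the group that Lemma 10 assigns to $u_j$. Then $\Delta_\ell\in\mathfrak p_j$ for all $\ell\in N\Lambda_j$. If every $\Lambda_j$ has rank $d$, this gives (b).

Suppose that some $\Lambda_j$ has smaller rank, and choose $y$ with $u_j(y)\neq0$. The restriction of $u_j$ to $y+\Lambda_j$, translated by $-y$, is a layer. Also
$$y+N\Lambda_j\subset\supp u_j\subset\supp h_j+\supp\mu,$$
and $N\Lambda_j$ has finite index in $\Lambda_j$. This gives (a). \done

\medskip
Sort the lattices $N\Lambda$, where $\Lambda\in\mathcal F$ has rank $d$, into commensurability classes, and intersect the members of each class. We obtain pairwise incommensurable lattices $L_1,\dots,L_n$ which depend only on $P$.

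\st{Lemma 12.} If $\mu=\mu_X$ satisfies (b) of Lemma 11, then $X$ is a finite union of translates of $L_1,\dots,L_n$.

\st{Proof.} Choose an invariant mean $m_i$ on the bounded functions on $L_i$, and set
$$(A_iu)(y)=m_i\big(\ell\mapsto u(y+\ell)\big).$$
The operator $A_i$ commutes with translations and fixes $L_i$-invariant functions, and its values are $L_i$-invariant. It maps $\mathcal B$ into itself, as one sees by summing over a finite subset of a unit ball.

Choose $i_j$ with $L_{i_j}\subset N\Lambda_j$. By (b), the function $\Delta_{\ell_1}*\dots*\Delta_{\ell_{r-1}}*\mu$ is $L_{i_r}$-invariant. Hence
$$\Delta_{\ell_1}*\dots*\Delta_{\ell_{r-1}}*(1-A_{i_r})\mu=0 .$$
Repeating this step, we reach $(1-A_{i_1})\cdots(1-A_{i_r})\mu=0$. Expanding the product gives
$$\mu=\mu_1+\dots+\mu_n,$$
where $\mu_i\in\mathcal B$ is real-valued and $L_i$-invariant.

For $j\ne i$, the function $A_i|\mu_j|\in\mathcal B$ is invariant under the non-discrete group $L_i+L_j$, so it is zero. Thus for every $y$,
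$$m_i\big(\ell\mapsto|\mu(y+\ell)-\mu_i(y)|\big)\le\sum_{j\ne i}(A_i|\mu_j|)(y)=0 .$$
All values of $\mu$ are non-negative integers, so $\mu_i(y)$ is a non-negative integer too. Since $\mu_i\in\mathcal B$, it is supported on finitely many cosets of $L_i$. \done

\st{Lemma 13.} If $P$ has a layer on $\Lambda$, and $\Lambda\subset X$ for some multiple tiling $P+X$, then $P$ has a multiple tiling that is not quasi-periodic.

\st{Proof.} Let $\omega$ be the layer and $U$ the linear span of $\Lambda$. The function $g=\one_P*\omega$ is supported in $U+P$, and $Dg=0$ by Lemma 8. By Lemma 9 we may cancel the factors $\partial_e$ with $e\notin U$. Hence $\prod_{e\in E\cap U}\partial_e$ annihilates $g$.

For $\varepsilon>0$, let $h$ be the convolution product of the $\Delta_{\varepsilon e}$ over $e\in E\cap U$. Each $\Delta_{\varepsilon e}$ is $\partial_e$ applied to a measure on a segment, so $h*g=0$. Also $h\ne0$, because the group ring of a torsion-free abelian group has no zero divisors. For small $\varepsilon$ the sets $\lambda+\supp h$, $\lambda\in\Lambda$, are disjoint. Then $\nu=h*\omega$ is a non-zero bounded integer function with
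$$\supp\nu\subset\Lambda+\supp h\subset U,\qquad\one_P*\nu=0 .$$

Let $Y$ be the union of $\|\nu\|_\infty$ copies of each multiset $X+x$, $x\in\supp h$. Then $P+Y$ is a multiple tiling and $\mu_Y+\nu\ge0$. So $\mu_Y+\nu$ defines a second multiple tiling. If both were quasi-periodic, $\nu$ would be a finite sum of functions, each invariant under a lattice. This contradicts Lemma 9. \done

\st{Proof of Theorem 2.} Suppose that $P$ has no layer of the kind described, and let $P+X$ be a multiple tiling. The function $\mu_X$ is balanced by Lemma 8. A finite union of translates of $X$ again gives a multiple tiling, so (a) of Lemma 11 is excluded. Hence Lemma 12 applies. The converse is Lemma 13. \done

\st{Proof of Theorem 3.} We may assume that $V\subset\Z^d$. Then all lattices in $\mathcal F$ are commensurable. If $P$ has no layer, Lemmas 11 and 12 therefore give (A).

Suppose that $\omega$ is a layer, and apply Lemma 11 to $\mu=\omega$. Lemma 9 excludes (b). So there is an $N\Lambda$-invariant layer on some $\Lambda\in\mathcal F$, and $\Lambda\subset\Z^d$. Opposite facets of $P$ are integer translates of each other, so their contributions to the gradient of $\one_P*\one_{\Z^d}$ cancel. Thus $P+\Z^d$ is a multiple tiling, as was shown in \cite{GRS}, and Lemma 13 gives (B).

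It follows that only the $N\Lambda$-invariant functions on the finitely many $\Lambda\in\mathcal F$ of rank less than $d$ need to be tested. For each $\Lambda$, condition (\ref{bal}) is a finite homogeneous linear system with rational coefficients. \done

\head{4. Proof of Theorem 1}

\st{Lemma 14.} Suppose that for every facet $F$ of $P$ the functions $K_v$, $v\in V\cap F$, are linearly independent. Then $P$ has no layer.

\st{Proof.} Let $\omega$ be a layer on $\Lambda$, and let $\eta\ne0$ be a linear functional vanishing on $\Lambda$. Take a vertex $v_0$ that maximizes $\eta$ on $P$, and a point $\lambda$ with $\omega(\lambda)\ne0$. In (\ref{bal}) with $y=v_0+\lambda$, only vertices with $\eta(v)=\eta(v_0)$ contribute. These lie in a common facet, and the coefficient of $K_{v_0}$ is not zero. This contradicts the hypothesis. \done

\st{Lemma 15.} Let $A\subset V$, and suppose that the cones $C_v$, $v\in A$, have a common interior point $w$. Then the functions $K_v$, $v\in A$, are linearly independent.

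\st{Proof.} We use the device of flipping edges from \cite{La}. The dual cones $C_v^*$ have pairwise disjoint interiors. Triangulate each $C^*_v$, $v\in A$, into simplicial cones $S^*$. Each corresponding cone $S$ contains $C_v$, so $w\in\operatorname{int}S$.

Suppose that $\sum_{v\in A}c_vK_v\equiv0$, and fix $v_0\in A$. Choose $z_0\in\operatorname{int}C_{v_0}^*$ not orthogonal to any generator of any $S$. If $S$ is generated by $b_1,\dots,b_d$, let $\sigma_i$ be the sign of $\ip{z_0}{b_i}$. Let $S'$ be the cone generated by the $\sigma_ib_i$, and put $\sigma(S)=\prod_i\sigma_i$. Then $K_S=\sigma(S)K_{S'}$. Define
$$g=\sum_{v\in A}c_v\sum_{S^*\subset C_v^*}\sigma(S)\one_{S'} .$$
The function $g(x)e^{-\ip{z_0}x}$ is integrable. By Theorem 6 its Fourier transform is $\sum_vc_vK_v(z_0+2\pi i\xi)=0$. Hence $g=0$ almost everywhere.

All coordinates of $w$ in the basis $b_1,\dots,b_d$ are positive. So $w\notin S'$ unless every $\sigma_i=1$, that is, unless $z_0\in\operatorname{int}S^*$. This happens for exactly one $S$, and that cone belongs to $v_0$. Therefore $g=c_{v_0}$ near $w$, and $c_{v_0}=0$. \done

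\st{Proof of Theorem 1.} We may assume that $P$ has a multiple tiling. By Theorem 5 we may take $P=-P$, and every facet $F$ has a centre $c$. Then $-F=F-2c$.

Let $v$ be a vertex of $F$. The point $v-c$ is the midpoint of the points $v$ and $v-2c$ of $P$. If it lay in a facet $G$, then both of these points would lie in $G$. The facet $F$ would then meet $G$ at $v$ and meet $-G$ at $2c-v$, contrary to the hypothesis.

So $v-c\in\operatorname{int}P$, and hence $-c\in\operatorname{int}C_v$, for every vertex $v$ of $F$. By Lemmas 15 and 14, $P$ has no layer. Theorem 2 completes the proof. \done

\head{5. Proof of Theorem 4}

\noindent{\bf (i)} Suppose that a facet $F$ of a zonotope $P$ meets two opposite facets with normal $n$. Then $F$ and $P$ have the same width in the direction $n$. So every generator not parallel to $F$ is orthogonal to $n$, and $P$ is two-flat. By Section 4, a zonotope that is not two-flat therefore has no layer.

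Conversely, let the generators be rational and lie in the union of hyperplanes $W_1$ and $W_2$. Let $\Lambda$ be the group generated by those in $W_1$. By Shephard \cite{S}, $P$ can be dissected into parallelepipeds $B$, each spanned by $d$ independent generators. One of these $d$ generators, say $b$, is not in $W_2$, so it lies in $\Lambda$. Since $\partial_b\one_B$ is the convolution of $\Delta_b$ with a measure on a facet of $B$, we have $\partial_b(\one_B*\one_\Lambda)=0$. Up to a scalar, $\partial_b$ is a factor of $D$. Hence $D(\one_P*\one_\Lambda)=0$, and $\one_\Lambda$ is a layer by Lemma 8.

\medskip\noindent{\bf (ii)} Let $e_1,\dots,e_4$ be the standard basis, and write the $24$-cell as $\{x:|x_i|+|x_j|\le1\text{ for }i\ne j\}$. Its facet $F$ in the hyperplane $x_1+x_2=1$ is the octahedron with vertices
$$e_1,\qquad e_2,\qquad v_{\alpha\beta}=\tfrac12(1,1,\alpha,\beta)\quad(\alpha,\beta=\pm1).$$
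It meets both of the facets $x_1-x_2=\pm1$. Suppose that $\sum_{v\in V\cap F}c_vK_v\equiv0$. We multiply by $-z_1$ and set $z_1=0$.

No edge at $e_1$ or $e_2$ is parallel to the first axis, so these two vertices contribute nothing. At $v_{\alpha\beta}$ the edge vectors are
$$-e_1,\ -e_2,\ -\alpha e_3,\ -\beta e_4,\quad e_1-v_{\alpha\beta},\ e_2-v_{\alpha\beta},\ \alpha e_3-v_{\alpha\beta},\ \beta e_4-v_{\alpha\beta}.$$
Triangulate the cone without new rays. The pieces containing $-e_1$ project to a triangulation of its projection along $e_1$. So the contribution of $v_{\alpha\beta}$ is $c_{v_{\alpha\beta}}K_{C'}(z_2,z_3,z_4)$, where $C'$ is that projection.

The cone $C'$ is generated by $\frac12(1,-\alpha,-\beta)$, $\frac12(-1,\alpha,-\beta)$ and $\frac12(-1,-\alpha,\beta)$, since the other non-zero projected edges are sums of these. With $l_{\alpha\beta}=z_2+\alpha z_3+\beta z_4$ we get
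$$K_{C'}=\frac{4\,l_{\alpha\beta}}{l_{++}l_{+-}l_{-+}l_{--}} .$$
Thus $\sum c_{v_{\alpha\beta}}l_{\alpha\beta}\equiv0$, which forces $c_{v_{\alpha\beta}}$ to be proportional to $\alpha\beta$. In particular the adjacent vertices $v_{++}$ and $v_{+-}$ have opposite coefficients. Since the $24$-cell is regular, the same holds for any two adjacent vertices of $F$. Every vertex of $F$ lies in a triangle, so all $c_v$ vanish. By symmetry this applies to each facet, and Lemma 14 shows that there is no layer.

\medskip\noindent{\bf (iii)} Let $W=\{x\in\mathbb R^4:\sum x_i=0\}$ with its rational structure, and identify $\E^4$ with $W\times\mathbb R$. For distinct $i,j\in\{1,2,3,4\}$ put $m_{ij}=2$ if $i-j$ is odd, and $m_{ij}=1$ otherwise. Put $s(t)=\frac14-\frac{|t|}2$. For $S\subset\{1,2,3,4\}$ define
$$h_t(S)=\frac12\sum_{i\in S,\,j\notin S}m_{ij}+\begin{cases}s(t)&\text{if $|S|$ is odd},\\0&\text{if $|S|$ is even}.\end{cases}$$
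Our example is the rational convex polytope
$$P=\Big\{(x,t)\in W\times[-1,1]:\ \sum_{i\in S}x_i\le h_t(S)\text{ for all }S\Big\}.$$
Write $P_t\subset W$ for its section at height $t$. For distinct $i,j\notin S$ we have
$$h_t(S\cup\{i\})+h_t(S\cup\{j\})-h_t(S\cup\{i,j\})-h_t(S)=m_{ij}\pm2s(t)>0 .$$
So $h_t$ is strictly submodular. By the greedy description of such polytopes \cite{Ed}, $P_t$ is simple and has one vertex $v_\pi(t)=b_\pi+s(t)a_\pi$ for each permutation $\pi=(\pi_1,\dots,\pi_4)$, where
$$b_\pi=\frac12\sum_{k<l}m_{\pi_k\pi_l}(e_{\pi_k}-e_{\pi_l}),\qquad a_\pi=e_{\pi_1}-e_{\pi_2}+e_{\pi_3}-e_{\pi_4}.$$
The edges at this vertex have directions $e_{\pi_{k+1}}-e_{\pi_k}$, $k=1,2,3$. The facet of $P_t$ given by $S$ has as vertices the $v_\pi(t)$ for which $\pi$ lists $S$ first.

\smallskip
\emph{Symmetry.} We have $P_t=-P_t=P_{-t}$. So $P$ and its two facets $t=\pm1$ are centrally symmetric.

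A set $S$ with $|S|=2$ gives one facet of $P$. If $\pi$ lists $S$ first and $\pi'=(\pi_2,\pi_1,\pi_4,\pi_3)$, then $a_{\pi'}=-a_\pi$, and $b_\pi+b_{\pi'}$ depends only on $S$. Hence $v_\pi(t)+v_{\pi'}(-t)$ is constant, and this facet is centrally symmetric.

A set $S=\{i\}$ gives one facet with $0\le t\le1$ and its mirror image in $W$. If $\pi_1=i$ and $\pi'=(\pi_1,\pi_4,\pi_3,\pi_2)$, then $a_{\pi'}=a_\pi$, and $b_\pi+b_{\pi'}$ depends only on $i$. Since $s(1-t)=-s(t)$ on $[0,1]$, the sum $v_\pi(t)+v_{\pi'}(1-t)$ is constant. So these facets are centrally symmetric, and so are their negatives, which are the facets with $|S|=3$.

\smallskip
\emph{$P$ is not two-flat.} Among the edge directions of $P$ are all $(e_i-e_j,0)$ and all $(a_\pi,-2)$. Suppose that two hyperplanes contain them. For each of the four triples $\{i,j,k\}$, two of the coplanar vectors $e_i-e_j$, $e_j-e_k$, $e_i-e_k$ lie in the same hyperplane, and hence all three do. Two triples must use the same hyperplane, which is therefore $W$. The vectors $(a_\pi,-2)$ lie outside $W$ and span $\E^4$, so the other hyperplane cannot contain them all.

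\smallskip
\emph{A layer.} Let $\Lambda\subset W$ be generated by the vectors $m_{ij}(e_i-e_j)$, and let $\xi^0=\frac18(-3,-1,1,3)$. The inner product of $\xi^0$ with each generator is $m_{ij}(i-j)/4\in\frac12+\Z$. So $\omega(\lambda)=e^{2\pi i\ip{\xi^0}\lambda}$ takes the values $\pm1$ on $\Lambda$ and is invariant under $2\Lambda$. Extend $\omega$ by zero.

The Fourier series of $\one_{P_t}*\omega$ on $W$ involves only frequencies $\xi\in\xi^0+\Lambda^*$, where $\Lambda^*$ is the dual lattice in $W$. Its coefficients are multiples of $\widehat{\one}_{P_t}(\xi)$. For such $\xi$ we have $m_{ij}(\xi_i-\xi_j)\in\frac12+\Z$, and in particular $\xi_i\neq\xi_j$. Exchanging two adjacent entries $i,j$ of $\pi$ changes $b_\pi$ by $\pm m_{ij}(e_i-e_j)$. Thus $\exp(-2\pi i\ip\xi{b_\pi})$ is a constant times $\operatorname{sgn}\pi$. The edge bases at the vertices of $P_t$ all have the same absolute determinant. By Theorem 6, $\widehat\one_{P_t}(\xi)$ is therefore a multiple of
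$$\sum_\pi\frac{\operatorname{sgn}\pi\cdot\exp\big(-2\pi i\,s(t)\ip\xi{a_\pi}\big)}{(\xi_{\pi_1}-\xi_{\pi_2})(\xi_{\pi_2}-\xi_{\pi_3})(\xi_{\pi_3}-\xi_{\pi_4})}.$$
Each value of $a_\pi$ is shared by four permutations $(i,k,j,l)$, $(j,k,i,l)$, $(i,l,j,k)$, $(j,l,i,k)$, with relative signs $+,-,-,+$. Over the common denominator $(\xi_i-\xi_k)(\xi_j-\xi_k)(\xi_i-\xi_l)(\xi_j-\xi_l)$, their terms add up to a multiple of
$$(\xi_i-\xi_l)-(\xi_j-\xi_l)-(\xi_i-\xi_k)+(\xi_j-\xi_k)=0 .$$
Hence $\one_{P_t}*\omega=0$ almost everywhere on $W$ for every $t$, and so $\one_P*\omega=0$ almost everywhere. By Lemma 8, $\omega$ is a layer. By Theorem 3, $P$ is of type (B). \done

\begin{thebibliography}{99}
\bibitem{Ba} A. Barvinok, \emph{Integer Points in Polyhedra}, European Mathematical Society, Z\"urich, 2008.
\bibitem{Bo} U. Bolle, On multiple tiles in $E^2$, in \emph{Intuitive Geometry}, Colloq. Math. Soc. J\'anos Bolyai 63, North-Holland, 1994, 39--43.
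\bibitem{Br} M. Brion, Points entiers dans les poly\`edres convexes, \emph{Ann. Sci. \'Ecole Norm. Sup.} 21 (1988), 653--663.
\bibitem{C} S. H. Chan, Quasi-periodic tiling with multiplicity: a lattice enumeration approach, \emph{Discrete Comput. Geom.} 54 (2015), 647--662.
\bibitem{Ed} J. Edmonds, Submodular functions, matroids, and certain polyhedra, in \emph{Combinatorial Structures and their Applications}, Gordon and Breach, 1970, 69--87.
\bibitem{GKRS} N. Gravin, M. N. Kolountzakis, S. Robins and D. Shiryaev, Structure results for multiple tilings in 3D, \emph{Discrete Comput. Geom.} 50 (2013), 1033--1050.
\bibitem{GRS} N. Gravin, S. Robins and D. Shiryaev, Translational tilings by a polytope, with multiplicity, \emph{Combinatorica} 32 (2012), 629--649.
\bibitem{GT1} R. Greenfeld and T. Tao, The structure of translational tilings in $\Z^d$, \emph{Discrete Anal.} (2021), Paper No. 16.
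\bibitem{GT2} R. Greenfeld and T. Tao, Some variants of the periodic tiling conjecture, arXiv:2505.06757.
\bibitem{Ka} J. Kari, Expansivity and periodicity in algebraic subshifts, arXiv:2301.06868.
\bibitem{KS} J. Kari and M. Szabados, An algebraic geometric approach to Nivat's conjecture, arXiv:1605.05929.
\bibitem{Ko} M. N. Kolountzakis, On the structure of multiple translational tilings by polygonal regions, \emph{Discrete Comput. Geom.} 23 (2000), 537--553.
\bibitem{La} J. Lawrence, Polytope volume computation, \emph{Math. Comp.} 57 (1991), 259--271.
\bibitem{LL} N. Lev and B. Liu, Multi-tiling and equidecomposability of polytopes by lattice translates, \emph{Bull. London Math. Soc.} 51 (2019), 1079--1098.
\bibitem{Liu} B. Liu, Periodic structure of translational multi-tilings in the plane, arXiv:1809.03440.
\bibitem{M} H. B. Mann, On linear relations between roots of unity, \emph{Mathematika} 12 (1965), 107--117.
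\bibitem{Ma} H. Matsumura, \emph{Commutative Ring Theory}, Cambridge University Press, 1986.
\bibitem{S} G. C. Shephard, Combinatorial properties of associated zonotopes, \emph{Canad. J. Math.} 26 (1974), 302--321.
\bibitem{T} R. Tijdeman, Decomposition of the integers as a direct sum of two subsets, in \emph{Number Theory (Paris, 1992--1993)}, Cambridge University Press, 1995, 261--276.
\bibitem{Y} Q. Yang, On multiple translative tiling in the plane, arXiv:1809.04272.
\end{thebibliography}

\end{document}
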